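\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbW}{{\mathbb W}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\scrA}{{\mathscr A}}
\newcommand{\scrG}{{\mathscr G}}
\newcommand{\scrH}{{\mathscr H}}
\newcommand{\scrJ}{{\mathscr J}}
\newcommand{\scrN}{{\mathscr N}}
\newcommand{\scrO}{{\mathscr O}}
\newcommand{\frm}{{\mathfrak m}}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
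\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[The Andreotti-Mayer theorem in all characteristics]{The Andreotti-Mayer theorem and Gauss maps\\ in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schottky problem, theta divisor, hyperelliptic curve, Gauss map, characteristic two.}

\begin{abstract}
We prove the theorem of Andreotti and Mayer in characteristic two: Jacobians and hyperelliptic Jacobians form irreducible components of the loci defined by the dimension of the singular locus of the theta divisor. For hyperelliptic curves the classical description of the tangent space is false in this characteristic, and we find a substitute. As an application we show that the degree of the Gauss map gives a weak solution to both Schottky problems in every characteristic, although in characteristic two the limits of the relevant conormal varieties need not be unions of conormal varieties.
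\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Schottky problem asks how to recognize Jacobians among principally polarized abelian varieties (ppav's). Over the complex numbers, Andreotti and Mayer~\cite{AM} showed that up to extra irreducible components this can be done with a single number, the dimension of the singular locus of the theta divisor. Their proof uses the heat equation and the deformation theory of double points, and both are sensitive to the prime two. We prove their theorem with no restriction on the characteristic. The proof gives local equations for the loci in question, and from these we deduce that the degree of the Gauss map also detects Jacobians in every characteristic. Throughout, $k$ is an algebraically closed field of characteristic $p\geq 0$.

\subsection{Andreotti-Mayer loci}

In the moduli space $\scrA_g$ of ppav's of dimension $g$ over $k$, consider the closed subsets
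\[
 \scrN_c \;=\; \{ (A,\Theta)\in \scrA_g \mid \dim \Sing(\Theta)\geq c\}.
\]
Let $\scrJ_g$ and $\scrH_g$ be the closures of the loci of Jacobians of smooth curves and of smooth hyperelliptic curves. By the Torelli theorem and~\cite{DM}, \cite[sect.~2.3]{Landesman} they are irreducible of dimension $3g-3$ and $2g-1$. Our first result is:

\begin{thm} \label{thm:AM}
The following holds in every characteristic, including $p=2$.\smallskip

\noindent (a) For $g\geq 4$, the locus $\scrJ_g$ is an irreducible component of $\scrN_{g-4}$.\smallskip

\noindent (b) For $g\geq 3$, the locus $\scrH_g$ is an irreducible component of $\scrN_{g-3}$, and no other component contains the Jacobian of a smooth hyperelliptic curve.
\end{thm}

For $p=0$ this goes back to~\cite{AM}. Welters~\cite{Welters} gave an algebraic treatment of the heat equation and extended the method to odd characteristic. The closely related theorem of Green on quadrics of rank four~\cite{Green} was proved for $p\neq 2$ by Smith and Varley~\cite{SV}; we will not need it. To our knowledge theorem~\ref{thm:AM} is new for $p=2$. Once the heat equation is written in integral form, part~(a) follows the lines of~\cite{AM}, whereas part~(b) needs a different argument.

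\medskip

Like the original theorem, this is only a weak solution to the Schottky problem, since we do not determine the other components. Over the complex numbers Huang and Jiang~\cite{HJ} have recently shown that every ppav whose theta divisor has a singular locus of dimension exactly $g-3$ is a hyperelliptic Jacobian. We do not prove this stronger statement in positive characteristic.

\subsection{Application to Gauss maps}

For a ppav $(A,\Theta)$ put $V=H^0(A,\Omega^1_A)$, and let $\bbP V$ be the space of lines in $V$. The differential of a local equation of the theta divisor defines the Gauss map
\[
 \gamma_\Theta: \quad \Theta \;\dashrightarrow\; \bbP V.
\]
Its degree is the sum of the degrees on all components of $\Theta$, where inseparable degrees are included and components that do not dominate $\bbP V$ count as zero. Let
\[
 \scrG_d \;=\; \{ (A,\Theta)\in\scrA_g \mid \deg(\gamma_\Theta)\leq d\}.
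\]

\begin{thm} \label{thm:Gauss}
In every characteristic the loci $\scrG_d$ are closed, and we have:\smallskip

\noindent (a) For $g\geq 4$ and $d=\binom{2g-2}{g-1}$, the locus $\scrJ_g$ is an irreducible component of $\scrG_d$.\smallskip

\noindent (b) For $g\geq 3$ and $d=2^{g-1}$, the locus $\scrH_g$ is an irreducible component of $\scrG_d$, and no other component contains the Jacobian of a smooth hyperelliptic curve.
\end{thm}

That these two loci are components was conjectured over the complex numbers by Codogni, Grushevsky and Sernesi~\cite{CGS}, and proved for $p=0$ by Codogni and Kr\"amer~\cite{CK}. We use the technique of~\cite{CK} of comparing degrees through the flat limit of conormal varieties. To see that the degree really jumps, they rely on two facts from characteristic zero: The limit is a sum of conormal varieties, and subvarieties of general type have conormal varieties of positive degree. The first is known to fail for $p>0$~\cite[p.~215]{Kleiman}, and we will see in remark~\ref{rem:not-conormal} that it fails even for theta divisors. We replace both by a direct study of one component of the limit.

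\subsection{What changes in characteristic two}

The classical proof has two steps. If a singular point of the theta divisor persists in a family, then the derivative of the theta function along the family vanishes at that point. By the heat equation, the quadric tangent cone at the point is then a conormal vector to the family. For hyperelliptic Jacobians the first step breaks down:

\begin{ex}
Transversally to its singular locus, a hyperelliptic theta divisor generically looks like the surface $xy+z^2=0$. For $p\neq 2$ the family
\[
 xy+z^2+b \;=\; 0
\]
smoothes this surface. For $p=2$ every member is singular, at the point $(0,0,\sqrt b)$, although the derivative of the equation with respect to $b$ is nowhere zero.
\end{ex}

This is not merely a defect of the method. For $p=2$ the tangent cones do not span the conormal space to the hyperelliptic locus, see remark~\ref{rem:tangent}. Correspondingly, Landesman~\cite{Landesman} has shown that the Torelli map is inseparable on that locus. We will see that persistence of the singularities only forces the derivative of the theta function to be a square along the singular locus. This costs $g-2$ conditions. We recover them in section~\ref{sec:two} from the nonreduced structure of the singular scheme, which for $p=2$ detects the obstruction to deforming the hyperelliptic pencil.

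\medskip

\section{Trigonal and hyperelliptic Jacobians} \label{sec:curves}

In this section we collect some classical facts, with attention to the characteristic. Let $C$ be a smooth projective curve of genus $g\geq 3$ with canonical class $K$. We identify its Jacobian $A$ with $\Pic^{g-1}(C)$, so that $\Theta=\{L\mid h^0(L)>0\}$ and $V=H^0(C,K)$. By~\cite{Kempf} we have $\Sing(\Theta)=\{L \mid h^0(L)\geq 2\}$. Near a point $L$ with $h^0(L)=2$, the cohomology of a Poincar\'e bundle is computed by a $2\times 2$ matrix $M$ of functions vanishing at $L$, and
\begin{equation} \label{eq:kempf}
 \Theta \;=\; \{\det M=0\}, \qquad dM(L) \;=\; (\sigma_i\tau_j)_{i,j}
\end{equation}
for any given bases $\sigma_1,\sigma_2$ of $H^0(L)$ and $\tau_1,\tau_2$ of $H^0(K-L)$. Such a matrix also exists for families of curves, compatibly with base change. In particular the tangent cone at $L$ is given by
\[
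 Q_L \;=\; (\sigma_1\tau_1)\cdot(\sigma_2\tau_2)-(\sigma_1\tau_2)\cdot(\sigma_2\tau_1) \;\in\; \Sym^2 V,
\]
where $\Sym^2V$ always denotes the quotient of $V\otimes V$. For $g\geq 4$ the existence theorem for special divisors~\cite{KL} gives $\scrJ_g\subseteq \scrN_{g-4}$.

\medskip

As in~\cite{AM} we only need two kinds of curves. Each comes with a base point free pencil $|H|$ and an integer $c$:\smallskip

\begin{itemize}
\item[(T)] $g\geq 4$ and $c=g-4$. For even $g$, the curve $C$ is a smooth curve of bidegree $(3,g/2+1)$ on $\bbP^1\times\bbP^1$. For odd $g$, it is a smooth curve on the blowup of $\bbP^2$ in a point, of degree $e=(g+5)/2$ and with multiplicity $e-3$ at the point. The pencil has degree three and is cut out by a ruling.\smallskip
\item[(H)] $g\geq 3$ and $c=g-3$. The curve $C$ is any smooth hyperelliptic curve of genus $g$, and the pencil has degree two.\smallskip
\end{itemize}

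Curves as in (T) exist by Bertini's theorem, since the linear systems are very ample. They are not hyperelliptic, because a curve with maps of degree two and three to $\bbP^1$ has genus at most two. They also satisfy $2H\neq K$: This is only an issue for $g=4$, where $K-H$ is cut out by the other ruling. In both cases $h^0(H)=2$, and we fix a basis $s,t$ of $H^0(H)$. Consider the irreducible variety
\[
 W \;=\; \{ H+D \mid D \textnormal{ effective of degree } c\} \;\subseteq\; \Sing(\Theta)
\]
of dimension $c$. In case (H) it is well known that $\Sing(\Theta)=W$, so $\scrH_g\subseteq \scrN_{g-3}$. In case (T) we have
\[
 \Sing(\Theta) \;=\; W\cup (K-W).
\]
Indeed, if $h^0(L)\geq 2$ and $h^0(L-H)=0$, then $h^0(L+H)\geq 4$ by the base point free pencil trick, so $h^0(K-L-H)>0$ by Riemann-Roch.

\begin{defn}
A point $L=H+D\in W$ is {\em good} if $h^0(D)=1$, $h^0(L)=2$ and
\begin{itemize}
\item in case (T), the four products $\sigma_i\tau_j\in V$ are linearly independent,
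\item in case (H), the image of $D$ in $\bbP^1$ consists of $c$ distinct points, none of which is a branch point of the double cover.
\end{itemize}
\end{defn}

The good points form a dense open subset of $W$. In case (H) this holds since the double cover is separable. In case (T) the space of relations among the four products is $H^0(K-2H-D)$. It vanishes for general $D$, since Clifford's theorem and Riemann-Roch give $h^0(K-2H)\leq g-4$. At a good point the Abel map from $C^{(c)}$ to $W$ is a local isomorphism, so $W$ is smooth there with conormal space
\begin{equation} \label{eq:conormal}
 H^0(K-D) \;\subseteq\; V.
\end{equation}

\begin{lem} \label{lem:span-T}
In case (T), the quadrics $Q_L$ at the good points span a subspace of codimension $3g-3$ in $\Sym^2V$.
\end{lem}

\begin{proof}
Put $U=H^0(K-H)$, which has dimension $g-2$, and consider
\[
 \varphi: \quad \textstyle\bigwedge^2 U\;\longrightarrow\; \Sym^2V, \qquad u\wedge u' \;\mapsto\; (su)\cdot(tu')-(tu)\cdot(su').
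\]
For $L=H+D$ the quadric $Q_L$ spans the image of the line $\bigwedge^2 H^0(K-H-D)$. Under an isomorphism $\bigwedge^2U\simeq \bigwedge^{g-4}U^\vee$ given by a volume form, this line is spanned by the wedge product of the evaluations at the points of $D$. The evaluations at the points of $C$ span $U^\vee$. So their wedge products span $\bigwedge^{g-4}U^\vee$, and this remains true if $D$ is restricted to a dense subset. Thus the $Q_L$ span the image of $\varphi$.

\medskip

Since $\binom{g+1}{2}-\binom{g-2}{2}=3g-3$, it remains to see that $\varphi$ is injective. Filter $V$ by the order of vanishing at a zero of $t$. At this point $s$ has order zero and $t$ has some order $r>0$. Let $u_1,\dots,u_{g-2}$ be a basis of $U$ with orders $o_1<\cdots<o_{g-2}$. Write $x_o$ for the generator of degree $o$ in the associated graded space of $V$ given by a local parameter. For $i<j$ the initial form of $\varphi(u_i\wedge u_j)$ is a nonzero multiple of
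\[
 x_{o_i}\,x_{o_j+r}-x_{o_i+r}\,x_{o_j}.
\]
The two indices are further apart in the first monomial than in the second, and the first monomial determines $(i,j)$. So these forms are linearly independent.
\end{proof}

In case (H), let $P_m$ be the space of binary forms of degree $m$ in $s,t$, so $V=P_{g-1}$. For a good point $L=H+D$, let $f\in P_{g-3}$ be an equation of the image of $D$. On $C$ we can write $f=\delta\delta'$, where $\delta$ and $\delta'$ vanish on $D$ and on its conjugate. In the bases $\delta s,\delta t$ and $\delta's,\delta't$ we get
\begin{equation} \label{eq:petri}
 dM(L) \;=\; \begin{pmatrix} fs^2 & fst\\ fst & ft^2\end{pmatrix},
 \qquad Q_L \;=\; Q_f \;:=\; (fs^2)\cdot(ft^2)-(fst)\cdot(fst).
\end{equation}

\begin{lem} \label{lem:span-H}
In case (H), the quadrics $Q_L$ at the good points span
\[
 I \;=\; \ker\bigl(\Sym^2V\to H^0(C,2K)\bigr),
\]
which has codimension $2g-1$ in $\Sym^2 V$.
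\end{lem}

\begin{proof}
The image of the multiplication map is $P_{2g-2}$, so $I$ has codimension $2g-1$ and dimension $\binom{g-1}{2}$. Put $x_i=s^{g-1-i}t^i$ and $f=\sum_i f_i\,s^{g-3-i}t^i$. Then
\[
 Q_f \;=\; \sum_i f_i^2\,(x_ix_{i+2}-x_{i+1}^2)+\sum_{i<j}f_if_j\,(x_ix_{j+2}+x_{i+2}x_j-2x_{i+1}x_{j+1}).
\]
As $f$ runs through a dense subset, the $Q_f$ span the same space as the $\binom{g-1}{2}$ quadrics in brackets. These lie in $I$. They are linearly independent in any characteristic, as one sees from the monomials $x_ix_{j+2}$ whose indices are furthest apart.
\end{proof}

\medskip

\section{The heat equation} \label{sec:heat}

Let $S=\Spec R$ be the base of the universal deformation of a ppav $(A,\Theta)$ over $k$. Thus $R$ is a power series ring over $k$ in $g(g+1)/2$ variables, and we write $\frm$ for its maximal ideal. The Kodaira-Spencer isomorphism identifies the tangent space at the closed point with
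\[
 T \;=\; (\Sym^2V)^\vee.
\]
For a Jacobian, the differential $H^1(C,T_C)\to T$ of the Torelli map is dual to the multiplication map $\Sym^2V\to H^0(C,2K)$. Both statements include the case $p=2$, see~\cite[th.~2.6]{OS} and \cite[sect.~2.1]{Landesman}.

\medskip

On the abelian scheme $A_S\to S$ the theta divisor extends to a relative divisor $\Theta_S$, unique up to translation. Let $\Sigma_S\subset\Theta_S$ be the relative singular scheme, which is defined by a local equation $\theta$ and its derivatives along the fibers. Let $\Sigma\subset \Theta$ be its closed fiber. We can differentiate $\theta$ along a local lift of any $\eta\in T$. Modulo the ideal of $\Sigma$ the result is independent of the lift, so we obtain a section
\[
 \theta_\eta \;\in\; H^0(\Sigma,\scrO_\Sigma(\Theta))
\]
which depends linearly on $\eta$. If it vanishes in a neighborhood of a point of $\Sigma$, then the first order deformation of $\Theta$ in the direction $\eta$ is trivial near that point.

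\begin{lem} \label{lem:heat}
In cases (T) and (H), let $L$ be a good point, and normalize $Q_L$ to be the quadratic term of the local equation $\theta|_A$. Then up to a universal sign,
\[
 \theta_\eta(L) \;=\; \langle \eta, Q_L\rangle \quad\textnormal{\em for all}\quad \eta\in T.
\]
\end{lem}

\begin{proof}
Over the complex numbers this holds at any singular point of any theta divisor. Indeed, put $Z_j=2\pi i z_j$ and $q_{jl}=\exp(2\pi i\tau_{jl})$. Up to sign the Kodaira-Spencer isomorphism sends $dZ_j\cdot dZ_l$ to $dq_{jl}/q_{jl}$, and Riemann's theta function satisfies
\[
 q_{jj}\frac{\partial\theta}{\partial q_{jj}} \;=\; \frac12\,\frac{\partial^2\theta}{\partial Z_j^2},
 \qquad
 q_{jl}\frac{\partial\theta}{\partial q_{jl}} \;=\; \frac{\partial^2\theta}{\partial Z_j\partial Z_l}
 \quad\textnormal{for } j<l.
\]
The right hand sides are exactly the coefficients of the quadratic term in the Taylor series. By the Lefschetz principle the formula follows over any field of characteristic zero.

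\medskip

Now let $p>0$ and let $\bbW$ be the ring of Witt vectors of $k$. The curve $C$ is a divisor on a Hirzebruch surface whose ruling cuts out $|H|$; for case (H) see~\cite[sect.~2.3]{Landesman}. Lifting its equation, we lift the pair $(C,H)$ to $\bbW$. The points of $D$ lift by smoothness. Hence $L$ lifts to a line bundle with at least two sections on the generic fiber, that is, to a $\bbW$-valued point of the relative singular scheme of the theta divisor. The Kodaira-Spencer isomorphism between the symmetric square of the Hodge bundle and the cotangent bundle of the moduli stack is defined over $\bbZ$~\cite[sect.~III.9]{FC}. So at the lifted point, both sides of the formula are defined as linear forms on a free $\bbW$-module. They agree after inverting $p$, hence they agree, and we can reduce modulo $p$.
\end{proof}

\medskip

\section{Local equations for Andreotti-Mayer loci} \label{sec:local}

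From now on $(A,\Theta)$ is the Jacobian of a curve as in (T) or (H). We bring $\Theta_S$ into a normal form at each good point. The usual splitting lemma holds in all characteristics as long as one only splits off hyperbolic planes:

\begin{lem} \label{lem:split}
Let $B$ be a complete local noetherian ring. Let $\theta\in B[[x,y]]$ be a series which modulo the maximal ideal of $B$ equals $xy$ plus terms of higher order. Then after a change of the coordinates $x,y$ over $B$ we have $\theta=xy+b$ with $b\in B$.
\end{lem}

\begin{proof}
The Hessian determinant is a unit. By Hensel's lemma we may therefore assume after a translation that both partial derivatives vanish at $x=y=0$. Then
\[
 \theta \;=\; b+\alpha x^2+\beta xy+\gamma y^2,
\]
where $\beta\in B[[x,y]]$ is a unit and $\alpha,\gamma\in B[[x,y]]$ are nonunits. Again by Hensel's lemma there is a unit $e$ with $e^2-\beta e+\alpha\gamma=0$, and then $\theta-b=(ex+\gamma y)(y+e^{-1}\alpha x)$.
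\end{proof}

\begin{cor} \label{cor:normal-form}
At any good point $L$ there are formal coordinates on $A_S$ over $R$ and a local equation of $\Theta_S$ of the form
\[
 \theta \;=\;
 \begin{cases}
 x_1y_1+x_2y_2+b(u) & \textnormal{\em in case (T)},\\
 xy+z^2+a(u)z+b(u) & \textnormal{\em in case (H)},
 \end{cases}
\]
where $u=(u_1,\dots,u_c)$ and where $a,b\in R[[u]]$ have all their coefficients in $\frm$. In the closed fiber, $W$ is defined by the vanishing of the coordinates other than $u$. If $p\neq 2$, we can take $a=0$.
\end{cor}

\begin{proof}
In case (T) apply lemma~\ref{lem:split} twice. The singular locus of the closed fiber is contained in $\{x_i=y_i=b=0\}$ and has dimension $c$, so $b$ vanishes modulo $\frm$.

\medskip

In case (H) the lemma and~\eqref{eq:petri} give $\theta=xy+F$, where $F$ is a series in the remaining $g-2$ coordinates whose quadratic term modulo $\frm$ is a nonzero square. In the closed fiber, $W$ is a smooth hypersurface of $\{x=y=0\}$. Choose the remaining coordinates $z,u$ so that this hypersurface is given by $z=0$. Since $F$ and $\partial F/\partial z$ vanish on it, $F$ is a unit multiple of $z^2$ modulo $\frm$. By the Weierstrass preparation theorem $F=e\cdot(z^2+az+b)$ for a unit $e$ and $a,b$ as claimed. Now divide $\theta$ and $x$ by $e$, and for $p\neq 2$ complete the square.
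\end{proof}

We fix such a normal form at each good point, with $a=0$ if $p\neq 2$. We say that we are in the {\em wild case} if $C$ is hyperelliptic and $p=2$, and in the {\em tame case} otherwise. Thus in the tame case
\begin{equation} \label{eq:tame}
 \theta \;=\; q(w)+b(u),
\end{equation}
where $q$ is a quadratic form over $k$ in $g-c$ variables $w$ whose associated bilinear form is nondegenerate.

\begin{defn}
For a good point $L$, let $Y_L\subseteq S$ be the closed subscheme defined by all coefficients of the following power series in $u$:
\begin{itemize}
\item the series $b$ in the tame case,
\item the series $a,\ \partial b/\partial u_1,\ \dots,\ \partial b/\partial u_c$ in the wild case.
\end{itemize}
\end{defn}

\begin{prop} \label{prop:persist}
The preimage of $\scrN_c$ in $S$ is contained in $Y_L$ as a set.
\end{prop}

\begin{proof}
Let $Z=\Spec R'$ be an integral closed subscheme of this preimage. Then $\Sigma_Z=\Sigma_S\times_SZ$ has an irreducible component which dominates $Z$ with generic fiber of dimension at least $c$. By properness its closed fiber has dimension at least $c$ too, so it contains $W$ or $K-W$. The involution $L\mapsto K-L$ extends to an involution of $\Theta_S$ over $S$, because a principal polarization determines its theta divisor up to translation. So we may assume that our component contains $W$. The dimension formula then shows that
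\[
 \dim \widehat{\scrO}_{\Sigma_Z,L} \;\geq\; \dim Z+c \;=\; \dim B
 \quad\textnormal{for}\quad B\;=\;R'[[u]].
\]
On the other hand, writing $\partial_i=\partial/\partial u_i$ we have
\[
 \widehat{\scrO}_{\Sigma_Z,L} \;=\;
 \begin{cases}
 B/(b,\ \partial_ib) & \textnormal{in the tame case},\\
 B[z]/(z^2+az+b,\ a,\ z\,\partial_ia+\partial_ib) & \textnormal{in the wild case},
 \end{cases}
\]
where $i$ runs from $1$ to $c$. This is a finite algebra over the domain $B$, so for dimension reasons $B$ injects into it. In the tame case we get $b=0$ in $B$. In the wild case we get $a=0$ in $B$, hence $\partial_ia=0$, and then $\partial_ib=0$ for all $i$.
\end{proof}

For $\eta\in T=(\frm/\frm^2)^\vee$, let $a_\eta,b_\eta\in k[[u]]$ be obtained by applying $\eta$ to the coefficients of $a$ and $b$. On the formal neighborhood of $L$ in $\Sigma$ we have
\begin{equation} \label{eq:derivative}
 \theta_\eta \;=\;
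 \begin{cases}
 b_\eta & \textnormal{in the tame case},\\
 a_\eta z+b_\eta & \textnormal{in the wild case}.
 \end{cases}
\end{equation}
In both cases $b_\eta$ is the expansion of the restriction $\theta_\eta|_W$.

\begin{prop} \label{prop:tangent}
The Zariski tangent space to $Y_L$ at the closed point has dimension at most $3g-3$ in case (T), and at most $2g-1$ in case (H).
\end{prop}

\begin{proof}[Proof in the tame case]
If $\eta$ is tangent to $Y_L$, then $b_\eta=0$. Since $W$ is integral, it follows that $\theta_\eta|_W=0$. By lemma~\ref{lem:heat} the vector $\eta$ then annihilates the tangent cones at all good points, and lemmas~\ref{lem:span-T} and~\ref{lem:span-H} give the bounds.
\end{proof}

The wild case is the subject of the next section. Granting it for the moment, we obtain:

\begin{cor} \label{cor:local}
For every good point $L$ the scheme $Y_L$ is regular. As a set it is the preimage of $\scrN_c$ in $S$. It is also the preimage of $\scrJ_g$ in case (T) and of $\scrH_g$ in case~(H). In particular $Y=Y_L$ does not depend on $L$.
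\end{cor}

\begin{proof}
The completed local ring of $\scrA_g$ is the ring of invariants of a finite group acting on $R$. So the preimage of $\scrJ_g$, respectively $\scrH_g$, has dimension $3g-3$, respectively $2g-1$. It is contained in the preimage of $\scrN_c$, which lies in $Y_L$ by proposition~\ref{prop:persist}. By proposition~\ref{prop:tangent} the local scheme $Y_L$ is therefore regular of this same dimension. Hence it is integral, and both inclusions are equalities.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:AM}]
The scheme $S$ surjects onto the spectrum of the local ring of $\scrA_g$. So corollary~\ref{cor:local} says that $\scrN_{g-4}$ agrees with $\scrJ_g$ in a Zariski neighborhood of any Jacobian of type (T), and that $\scrN_{g-3}$ agrees with $\scrH_g$ in a Zariski neighborhood of any Jacobian of type (H).
\end{proof}

\medskip

\section{Hyperelliptic curves in characteristic two} \label{sec:two}

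We now prove proposition~\ref{prop:tangent} in the wild case. Here the tangent space to $Y_L$ is
\[
 T' \;=\; \{\eta\in T \mid a_\eta=0 \textnormal{ and } db_\eta=0\}.
\]
To any $\eta\in T$ we attach the quadratic form
\[
 q_\eta: \quad P_{g-3}\;\longrightarrow\; k, \qquad f\;\mapsto\;\langle\eta,Q_f\rangle.
\]
By lemma~\ref{lem:span-H} the linear map $\eta\mapsto q_\eta$ has kernel $I^\perp$. This kernel has dimension $2g-1$ and is the image of $H^1(C,T_C)\to T$. We bound the image and the kernel of the restriction of this map to $T'$ separately.

\begin{lem} \label{lem:image}
The space $\{q_\eta\mid\eta\in T'\}$ has dimension at most $g-2$.
\end{lem}

\begin{proof}
We may assume that the dimension is at least two. Let $\eta,\eta'\in T'$ be such that $q_\eta$ and $q_{\eta'}$ are linearly independent. On the open set of good points, the map
\[
 W\;\dashrightarrow\;\bbP P_{g-3}, \qquad H+D\;\mapsto\;[f]
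\]
is \'etale. By lemma~\ref{lem:heat} the pull-back of the rational function $q_\eta/q_{\eta'}$ has the expansion $b_\eta/b_{\eta'}$ at $L$. So the differential of $q_\eta/q_{\eta'}$ vanishes. As $k$ is perfect of characteristic two, this function is a square. Written in lowest terms, its numerator and denominator are then squares of positive degree. Hence nothing cancels, and both $q_\eta$ and $q_{\eta'}$ are squares of linear forms. Thus all elements of our space are squares of linear forms, and these form a vector space of dimension $\dim P_{g-3}=g-2$.
\end{proof}

For the kernel we use the following property of the singular scheme. It is special to characteristic two, where alternating matrices are symmetric.

\begin{lem} \label{lem:pencil}
Let $C_\xi$ be the deformation of $C$ over $k[\epsilon]=k[\epsilon]/(\epsilon^2)$ given by a class $\xi\in H^1(C,T_C)$, and let $\eta\in T$ be the image of $\xi$. Suppose that $\theta_\eta$ vanishes on a neighborhood of a good point $L'$ in the scheme $\Sigma$. Then $L'$ extends to a line bundle on $C_\xi$ to which all its sections extend.
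\end{lem}

\begin{proof}
The theta divisor of $C_\xi$ is the first order deformation of $\Theta$ in the direction $\eta$, and by assumption this deformation is trivial near $L'$. So there is a section $P$ of $\Pic^{g-1}(C_\xi/k[\epsilon])$ through $L'$ at which both the equation $\det M$ and its differential along the fibers vanish. Here $M$ is the matrix from~\eqref{eq:kempf} for the family $C_\xi$. Write
\[
 M(P) \;=\; \epsilon\cdot(m_{ij}) \quad\textnormal{with}\quad m_{ij}\in k.
\]
If $f$ is the form attached to $L'$, then by~\eqref{eq:petri} the differential of $\det M$ at $P$ is
\[
 \epsilon\cdot\bigl(m_{22}\,fs^2+m_{11}\,ft^2-(m_{12}+m_{21})\,fst\bigr).
\]
The three forms $fs^2,fst,ft^2\in V$ are linearly independent. So $m_{12}+m_{21}=0$, and since $p=2$ the matrix $(m_{ij})$ is symmetric.

\medskip

Moving $P$ by a tangent vector $v\in V^\vee$ adds $dM(L')(v)$ to $(m_{ij})$. By~\eqref{eq:petri} every symmetric matrix is of this form. So there is a section $P'$ through $L'$ with $M(P')=0$. Since $M$ computes cohomology after any base change, the corresponding line bundle on $C_\xi$ has the required property.
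\end{proof}

\begin{lem} \label{lem:kernel}
We have $\dim(T'\cap I^\perp)\leq g+1$.
\end{lem}

\begin{proof}
Let $\xi\in H^1(C,T_C)$ be a class whose image $\eta$ lies in $T'$. Then $a_\eta=0$, and since $q_\eta=0$, lemma~\ref{lem:heat} gives $b_\eta=0$. By~\eqref{eq:derivative} the section $\theta_\eta$ vanishes in the completed local ring of $\Sigma$ at $L$, hence on a Zariski neighborhood of $L$ in $\Sigma$. So lemma~\ref{lem:pencil} applies to all $L'$ in a dense open subset of $W$.

\medskip

We now use the standard obstruction to deforming a linear series, see~\cite[ch.~XXI]{ACG} and \cite[sect.~3]{Landesman}. The extension of $(C,L')$ is given by a \v{C}ech cocycle $(\nabla_{\alpha\beta})$ of differential operators of order at most one on $L'$, whose symbols $(\xi_{\alpha\beta})$ represent $\xi$. A section $\sigma$ extends if and only if $(\nabla_{\alpha\beta}\,\sigma)$ is a coboundary. Apply this to the sections $\delta s$ and $\delta t$, with notation as in~\eqref{eq:petri}. It follows that
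\[
 \delta't\cdot\nabla_{\alpha\beta}(\delta s)-\delta's\cdot\nabla_{\alpha\beta}(\delta t)
 \;=\; \xi_{\alpha\beta}\cdot f\rho,
 \qquad\textnormal{where}\quad \rho\;=\;t\,ds-s\,dt,
\]
is a coboundary with values in the canonical bundle. In other words $\xi$ annihilates $f\rho\in H^0(C,2K)$ under Serre duality. The section $\rho\in H^0(C,K+2H)$ is nonzero because the double cover is separable. As $L'$ varies, the forms $f$ span $P_{g-3}$. So $\xi$ annihilates the space $\rho\cdot P_{g-3}$ of dimension $g-2$.

\medskip

Thus the preimage of $T'\cap I^\perp$ under the surjection $H^1(C,T_C)\to I^\perp$ has codimension at least $g-2$. We conclude that $\dim(T'\cap I^\perp)\leq(2g-1)-(g-2)=g+1$.
\end{proof}

Lemmas~\ref{lem:image} and~\ref{lem:kernel} give $\dim T'\leq(g-2)+(g+1)=2g-1$. This finishes the proof of proposition~\ref{prop:tangent}, and with it the proof of theorem~\ref{thm:AM}.

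\begin{rem} \label{rem:tangent}
By corollary~\ref{cor:local} we have $\dim T'=2g-1$, so both lemmas are sharp. For $p\neq2$ the tangent space to the reduced hyperelliptic locus in $S$ is the annihilator $I^\perp$ of the tangent cones. For $p=2$ the two spaces still have the same dimension, but they only meet in dimension $g+1$. This agrees with~\cite[th.~1.2]{Landesman}, by which the differential of the Torelli map on the moduli stack of hyperelliptic curves has rank $g+1$.
\end{rem}

\medskip

\section{Application to Gauss maps} \label{sec:gauss}

We return to arbitrary characteristic. The theta divisor of a ppav is reduced, since by the theorem of the square a multiple component would make it move in its linear system. Let
\[
 \Lambda_\Theta \;\subset\; A\times\bbP V
\]
be the closure of the graph of the Gauss map on the smooth locus. Then $\deg(\gamma_\Theta)$ is the degree of $c_1(\scrO_{\bbP V}(1))^{g-1}$ on $\Lambda_\Theta$. The following part of the specialization argument in~\cite{CK} needs no assumption on the characteristic:

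\begin{lem} \label{lem:specialization}
Consider a family of theta divisors over a discrete valuation ring, with generic fiber $\Theta_1$ and closed fiber $\Theta_0$. Let $\Lambda_0$ be the flat limit of $\Lambda_{\Theta_1}$. Then
\[
 \deg(\gamma_{\Theta_1})\;\geq\;\deg(\gamma_{\Theta_0}).
\]
The inequality is strict if some component of $\Lambda_0$ lies over $\Sing(\Theta_0)$ and dominates~$\bbP V$.
\end{lem}

\begin{proof}
The limit has pure dimension $g-1$. On the smooth locus of the family the Gauss maps form a morphism, so over the smooth locus of $\Theta_0$ the limit is the graph of $\gamma_{\Theta_0}$. Hence
\[
 [\Lambda_0] \;=\; [\Lambda_{\Theta_0}]+\sum\nolimits_i m_i\,[E_i]
\]
with $m_i>0$ and components $E_i$ over $\Sing(\Theta_0)$. Intersection numbers are constant in flat families, so $\deg(\gamma_{\Theta_1})-\deg(\gamma_{\Theta_0})=\sum_i m_i\deg(E_i\to\bbP V)$.
\end{proof}

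\begin{cor} \label{cor:closed}
The loci $\scrG_d\subseteq\scrA_g$ are closed.
\end{cor}

\begin{proof}
Take a family of theta divisors over a variety and the closure of the graph of its relative Gauss map. Over a dense open subset of the base this closure is flat, and the graph is dense in each of its fibers. So the degree is constant there, and by noetherian induction it is a constructible function. By lemma~\ref{lem:specialization} it does not increase under specialization.
\end{proof}

Next we check that the degrees for Jacobians are the ones known from~\cite{Andreotti}.

\begin{lem} \label{lem:degree}
For the Jacobian of a smooth curve of genus $g\geq3$, the degree of the Gauss map is $2^{g-1}$ if the curve is hyperelliptic and $\binom{2g-2}{g-1}$ otherwise.
\end{lem}

\begin{proof}
The Abel map $C^{(g-1)}\to\Theta$ is birational, and the Gauss map sends a divisor $D$ with $h^0(D)=1$ to the unique canonical divisor containing it. For hyperelliptic curves this is the map $C^{(g-1)}\to(\bbP^1)^{(g-1)}$, of degree $2^{g-1}$.

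\medskip

In general the addition map $C^{(g-1)}\times C^{(g-1)}\to C^{(2g-2)}$ is finite and flat of degree $\binom{2g-2}{g-1}$, and so is its base change to $|K|=\bbP V$. In this base change, the open subscheme of pairs $(D,D')$ with $h^0(D)=1$ is the graph of the Gauss map. The pairs with $h^0(D)=r+1\geq2$ form a subset of dimension at most $\dim W^r_{g-1}+2r$. For nonhyperelliptic curves this is at most $g-2$ by Martens' theorem, which holds in any characteristic~\cite[sect.~2]{SaintDonat}. So these pairs do not contribute to the degree.
\end{proof}

For the wild case we need one fact about binary forms. Let $\Delta\subset\bbP P_{g-1}$ be the irreducible hypersurface of forms with a multiple root. If $p=2$, then for any nonzero $f\in P_{g-3}$ the line
\[
 \ell_f \;=\; \bbP\langle fs^2,ft^2\rangle
\]
consists of the products of $f$ with the squares of linear forms. These lines sweep out $\Delta$.

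\begin{lem} \label{lem:plane}
If $p=2$ and $f$ has simple roots, then no plane in $\Delta$ contains $\ell_f$.
\end{lem}

\begin{proof}
Suppose that such a plane is spanned by $\ell_f$ and a form $h$. Choose an affine coordinate $x$ on $\bbP^1$ such that $f$ has no root at infinity. For all $\alpha,\beta\in k$ the form
\[
 h+(\alpha+\beta x^2)f
\]
has a multiple root $r\in \bbP^1$. For general $(\alpha,\beta)$ we have $r\neq\infty$. Nor is $r$ a root of $f$, since this would impose the nontrivial condition $h'(r)+(\alpha+\beta r^2)f'(r)=0$. So for $\phi=h/f$ we get
\[
 \phi'(r)\;=\;0 \quad\textnormal{and}\quad \phi(r)+\alpha+\beta r^2\;=\;0.
\]
If $\phi'\neq0$, there are only finitely many possibilities for $r$, and a general $(\alpha,\beta)$ violates the second equation for all of them. So $\phi'=0$ and $\phi$ is a square. Its poles on the affine line are at most simple, hence there are none. Thus $\phi$ is the square of a polynomial of degree at most one. But then $h$ lies on $\ell_f$, a contradiction.
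\end{proof}

We can now show that the degree goes up along every arc which leaves the subscheme $Y\subseteq S$ from corollary~\ref{cor:local}.

\begin{prop} \label{prop:jump}
In cases (T) and (H), let $R\to k[[\pi]]$ be a local homomorphism of $k$-algebras such that $\Spec k[[\pi]]\to S$ does not factor through $Y$. Then the generic fiber $\Theta_1$ of the induced family satisfies $\deg(\gamma_{\Theta_1})>\deg(\gamma_\Theta)$.
\end{prop}

\begin{proof}
By lemma~\ref{lem:specialization} it suffices to find a component of the limit $\Lambda_0$ which lies over $W$ and dominates $\bbP V$. Let $L$ be any good point, and pull back the normal form from corollary~\ref{cor:normal-form}. So now $a,b\in\pi\cdot k[[\pi,u]]$.

\medskip

Let $\Omega$ be an algebraic closure of $k((\pi))$ with its absolute value. Values of the formal coordinates in the open unit disk of $\Omega$ define a point of the generic fiber which specializes to $L$. If $\theta=0$ and $d\theta\neq0$ at this point, then the reduction of $[d\theta]$ is a point in the fiber of $\Lambda_0$ over $L$. We measure covectors by the maximum norm with respect to the differentials of the coordinates, which reduce to a basis of $V$.

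\medskip

We will use the following observation. If $h\in k[[\pi,u]]$ is not divisible by $\pi$, then $|h(u)|>|\pi|$ for some $u$ in the open unit polydisk. Indeed one can take $u=\pi^{1/N}v$ with $v\in k^c$ general and $N$ large.

\medskip

{\em The tame case.} Since $Y=Y_L$, the series $b$ in~\eqref{eq:tame} is nonzero. Let $\pi^m$ be the largest power of $\pi$ dividing it. Then $m\geq1$, and we can choose $u$ with $|b(u)|>|\pi|^{2m}$. For any $v\in k^{g-c}$ with $q(v)\neq0$, put $w=\lambda v$ where $\lambda^2=-b(u)/q(v)$. At the point $(w,u)$ we have $\theta=0$ and
\[
 d\theta \;=\; \lambda\cdot dq(v)+db(u), \qquad |db(u)|\;\leq\;|\pi|^m\;<\;|\lambda|.
\]
So $[d\theta]$ reduces to $[dq(v)]$. As $q$ is nondegenerate, these covectors are dense in the conormal space to $W$ at $L$. By~\eqref{eq:conormal} the limit $\Lambda_0$ therefore contains
\[
 \bigl\{ (H+D,[\omega]) \mid H+D\textnormal{ is good},\ 0\neq\omega\in H^0(K-D)\bigr\}.
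\]
This variety has dimension $g-1$. Its map to $\bbP V$ has finite fibers, since a canonical divisor contains only finitely many $D$. So its closure is the required component.

\medskip

{\em The wild case.} Now $a\neq0$ or $db\neq0$. In the first case choose $u$ with $a(u)\neq0$, and otherwise choose $u$ with $db(u)\neq0$. From here on $a$, $b$ and their differentials are evaluated at this $u$. Let $z_0\in\Omega$ be a root of $z^2+az+b$, so $|z_0|<1$. By our choice of $u$ the covector
\[
 \nu \;=\; a\,dz+z_0\,da+db
\]
is nonzero. Pick $\lambda\in\Omega$ with $|\lambda|=|\nu|<1$, and let $\bar\nu\in V$ be the reduction of $\nu/\lambda$. It is a nonzero linear combination of $dz$ and the $du_i$. For $\alpha,\beta\in k$ put
\[
 x\;=\;\lambda\alpha,\qquad y\;=\;\lambda\beta,\qquad z\;=\;z_0+\zeta,
 \qquad\textnormal{where}\quad \zeta^2+a\zeta\;=\;\lambda^2\alpha\beta.
\]
Since $|a|\leq|\lambda|$, we have $|\zeta|\leq|\lambda|$. At this point $\theta=0$ and
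\[
 d\theta \;=\; \lambda\,(\beta\,dx+\alpha\,dy)+\nu+\zeta\,da,
 \qquad |\zeta\,da|\;\leq\;|\lambda\pi|\;<\;|\lambda|.
\]
So $[d\theta]$ reduces to $[\beta\,dx+\alpha\,dy+\bar\nu]$. Hence the fiber of $\Lambda_0$ over $L$ contains the plane
\[
 \Pi_L \;=\; \bbP\langle dx,dy,\bar\nu\rangle.
\]
For $p=2$ there is a linear map $\Sym^2V\to\bigwedge^2V$ with $v\cdot v'\mapsto v\wedge v'$. Applying it to the two proportional quadrics $dx\cdot dy+dz\cdot dz$ and $Q_f$, we see that $\langle dx,dy\rangle=\langle fs^2,ft^2\rangle$. Thus $\Pi_L$ contains the line $\ell_f$.

\medskip

The preimage of $W$ in $\Lambda_0$ has finitely many irreducible components. One of them, say $E$, must contain $\{L\}\times\Pi_L$ for a dense set of good points $L$. Then $\dim E\geq c+2=g-1$, so $E$ is a component of $\Lambda_0$. Its image in $\bbP V$ is closed and irreducible. It contains $\ell_f$ for a dense set of forms $f$, so it contains the hypersurface~$\Delta$. It also contains a plane $\Pi_L$, which by lemma~\ref{lem:plane} does not lie in $\Delta$. Hence $E$ dominates $\bbP V$.
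\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Gauss}]
The loci $\scrG_d$ are closed by corollary~\ref{cor:closed}. For the two values of $d$ in the theorem they contain $\scrJ_g$ and $\scrH_g$ respectively, by lemma~\ref{lem:degree}. Take a Jacobian of type (T) in case (a) and of type (H) in case (b), so that $\deg(\gamma_\Theta)=d$.

\medskip

Suppose that the preimage of $\scrG_d$ in $S$ is not contained in $Y$. Then it contains an integral closed subscheme of dimension one which is not contained in $Y$. Its normalization is an arc $\Spec k[[\pi]]\to S$ whose generic fiber has Gauss degree at most $d$, contrary to proposition~\ref{prop:jump}. By corollary~\ref{cor:local} it follows that $\scrG_d$ agrees with $\scrJ_g$, respectively $\scrH_g$, in a Zariski neighborhood of the given Jacobian.
\end{proof}

\begin{rem} \label{rem:not-conormal}
In the wild case with $g\geq4$, the component $E$ need not be a conormal variety. By remark~\ref{rem:tangent} there is a tangent vector $\eta_0$ to $Y$ with $q_{\eta_0}\neq0$. By the proof of lemma~\ref{lem:span-H} every quadratic form on $P_{g-3}$ is of the form $q_\eta$, so we can choose $\eta\in T$ such that $q_\eta/q_{\eta_0}$ is not a square. At every good point $L$ we have $db_{\eta_0}=0$, and $b_\eta/b_{\eta_0}$ is the expansion of $q_\eta/q_{\eta_0}$. So $db_\eta$ does not vanish at $u=0$ when $L$ is general. For an arc with tangent vector $\eta$ we can then take $u=0$ in the above construction, and $\bar\nu$ has a nonzero component along the $du_i$. Thus $E$ maps onto $W$, but it contains covectors at general points of $W$ which are not conormal to $W$.
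\end{rem}

\bigskip

\begin{thebibliography}{99}

\bibitem{Andreotti}
Andreotti, A., \emph{On a theorem of Torelli}, Amer. J. Math. \textbf{80} (1958), 801--828.

\bibitem{AM}
Andreotti, A. and Mayer, A. L., \emph{On period relations for abelian integrals on algebraic curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{21} (1967), 189--238.

\bibitem{ACG}
Arbarello, E., Cornalba, M. and Griffiths, P. A., \emph{Geometry of algebraic curves II}, Grundlehren Math. Wiss., vol. 268, Springer Verlag, 2011.

\bibitem{CGS}
Codogni, G., Grushevsky, S. and Sernesi, E., \emph{The degree of the Gauss map of the theta divisor}, Algebra \& Number Theory \textbf{11} (2017), 983--1001.

\bibitem{CK}
Codogni, G. and Kr\"amer, T., \emph{Semicontinuity of Gauss maps and the Schottky problem}, Math. Ann. \textbf{382} (2022), 607--630.

\bibitem{DM}
Deligne, P. and Mumford, D., \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

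\bibitem{FC}
Faltings, G. and Chai, C.-L., \emph{Degeneration of abelian varieties}, Ergeb. Math. Grenzgeb. (3), vol. 22, Springer Verlag, 1990.

\bibitem{Green}
Green, M. L., \emph{Quadrics of rank four in the ideal of a canonical curve}, Invent. Math. \textbf{75} (1984), 85--104.

\bibitem{HJ}
Huang, S. and Jiang, Z., \emph{GV-subschemes and hyperelliptic Jacobians}, arXiv:2611.15799.

\bibitem{Kempf}
Kempf, G., \emph{On the geometry of a theorem of Riemann}, Ann. of Math. \textbf{98} (1973), 178--185.

\bibitem{Kleiman}
Kleiman, S. L., \emph{Tangency and duality}, Proceedings of the 1984 Vancouver conference in algebraic geometry, CMS Conf. Proc., vol. 6, Amer. Math. Soc., 1986, pp. 163--226.

\bibitem{KL}
Kleiman, S. L. and Laksov, D., \emph{On the existence of special divisors}, Amer. J. Math. \textbf{94} (1972), 431--436.

\bibitem{Landesman}
Landesman, A., \emph{The Torelli map restricted to the hyperelliptic locus}, arXiv:1911.02084.

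\bibitem{OS}
Oort, F. and Steenbrink, J., \emph{The local Torelli problem for algebraic curves}, Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, pp. 157--204.

\bibitem{SaintDonat}
Saint-Donat, B., \emph{On Petri's analysis of the linear system of quadrics through a canonical curve}, Math. Ann. \textbf{206} (1973), 157--175.

\bibitem{SV}
Smith, R. and Varley, R., \emph{Deformations of theta divisors and the rank 4 quadrics problem}, Compos. Math. \textbf{76} (1990), 367--398.

\bibitem{Welters}
Welters, G. E., \emph{Polarized abelian varieties and the heat equations}, Compos. Math. \textbf{49} (1983), 173--194.

\end{thebibliography}

\end{document}
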